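\documentclass[reqno,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\mstc}{mstc}
\DeclareMathOperator{\code}{code}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\std}{std}
\newcommand{\qbinom}[2]{\genfrac{(}{)}{0pt}{}{#1}{#2}_{q}}

\title[Short proofs of hypergeometric positivity]{Short proofs of the generalised MacMahon identity and of two related positive formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

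\begin{document}

\begin{abstract}
Garbali has found three positive formulas for a normalised series ${}_{n+1}\phi_n$: a generalised MacMahon identity, a generating function of the statistics $(\mstc_\beta,\inv)$ and a finite $q$-binomial sum. We give short self-contained proofs of all three. The first formula follows by inserting a single letter into a word. The other two are read off from one sum over partitions, which is a consequence of the $q$-Pascal rule. We use no barred words, matrix inversion or hypergeometric summation theorem. The last two formulas are shown to hold on a larger set of parameters.
\end{abstract}

\maketitle

\section{Introduction}
Fix integer sequences $\alpha=(\alpha_0,\alpha_1,\ldots,\alpha_n)$ and $\beta=(\beta_1,\ldots,\beta_n)$ with non-negative entries such that
\begin{align}\label{eq:conditions}
\beta_i\leq\alpha_i\quad\text{and}\quad\beta_i\leq\alpha_0,\qquad i=1,\ldots,n.
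\end{align}
Our subject is the power series
\begin{align}\label{eq:Phi}
\Phi_{\alpha,\beta}(x;q):=(x;q)_{N+1}\sum_{k\geq0}x^k\qbinom{k+\alpha_0}{k}\prod_{i=1}^n\qbinom{k+\alpha_i}{k+\beta_i},
\qquad N=\alpha_0+\sum_{i=1}^n(\alpha_i-\beta_i).
\end{align}
Here $(x;q)_k=(1-x)(1-xq)\cdots(1-xq^{k-1})$, and $\qbinom{a}{b}$ stands for $(q;q)_a/((q;q)_b(q;q)_{a-b})$ if $a\geq b\geq0$ and for $0$ otherwise. Term by term, \eqref{eq:Phi} is a normalised basic hypergeometric series:
\begin{align*}
\Phi_{\alpha,\beta}(x;q)=(x;q)_{N+1}\prod_{i=1}^n\qbinom{\alpha_i}{\beta_i}\cdot
{}_{n+1}\phi_n\!\left[\begin{matrix}q^{\alpha_0+1},\ldots,q^{\alpha_n+1}\\ q^{\beta_1+1},\ldots,q^{\beta_n+1}\end{matrix};q,x\right].
\end{align*}
Garbali and Wheeler \cite{GW} met this function in their work on modified Macdonald polynomials and showed that it belongs to $\mathbb N[x,q]$. Garbali \cite{G} has recently given three formulas, each of which makes this positivity evident. The purpose of this paper is to simplify their proofs.

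To state the formulas we put
\begin{align*}
\delta_0=\gamma_{n+1}=\alpha_0,\qquad \delta_i=\gamma_i=\alpha_i-\beta_i,\quad i=1,\ldots,n,
\end{align*}
and write $S_\delta$ and $S_\gamma$ for the sets of rearrangements of the words $0^{\delta_0}\cdots n^{\delta_n}$ and $1^{\gamma_1}\cdots(n+1)^{\gamma_{n+1}}$. Both words have length $N$.

\subsection{The generalised MacMahon identity}
The first formula reduces at $\beta=0$ to MacMahon's identity \cite{MacMahon} for the descent number and the major index.

\begin{defn}
Let $w\in S_\delta$. If $w_i>0$ put $\widehat w_i=\beta_{w_i}$, and if $w_i=0$ let $\widehat w_i$ be the number of zeros to the left of $w_i$. An index $i$ is a \emph{$\beta$-descent} if $w_i>w_{i+1}$ and $\widehat w_i\leq\widehat w_{i+1}$. A pair $i<j$ is a \emph{$\beta$-inversion} if $w_i>w_j$ and $\widehat w_i>\widehat w_j$. The number of $\beta$-descents, their sum and the number of $\beta$-inversions are denoted by $\des_\beta(w)$, $\maj_\beta(w)$ and $\inv_\beta(w)$.
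\end{defn}

\begin{thm}[{\cite[Theorem 1.3]{G}}]\label{thm:Mac}
If \eqref{eq:conditions} holds and $\beta_1\geq\cdots\geq\beta_n$, then
\begin{align}\label{eq:Mac}
\Phi_{\alpha,\beta}(x;q)=\sum_{w\in S_\delta}x^{\des_\beta(w)}q^{\maj_\beta(w)+\inv_\beta(w)}.
\end{align}
\end{thm}

\subsection{The $(\mstc_\beta,\inv)$-formula}
The second formula uses the ordinary inversion number $\inv(w)=|\{i<j:w_i>w_j\}|$. Its case $\beta=0$ is due to Carnevale \cite{Carnevale}, who extended a theorem of Skandera \cite{Skandera} from permutations to words.

\begin{defn}
For $w\in S_\gamma$ let $\std(w)$ be the permutation which numbers the letters of $w$ from the smallest to the largest, equal letters being numbered from left to right. The Lehmer code $\code(\sigma)$ of a permutation $\sigma$ has $i$-th entry $|\{j>i:\sigma_j<\sigma_i\}|$. Call an integer word $(z_1,\ldots,z_r)$ a \emph{staircase} if $z_j>r-j$ for all $j$, and let $\st(t)$ be the largest length of a staircase subsequence of $t$. Then
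\begin{align*}
\mstc_\beta(w):=\st\bigl(\code(\std(w)^{-1})-\beta^\gamma\bigr),
\qquad
\beta^\gamma:=(\beta_1^{\gamma_1},\ldots,\beta_n^{\gamma_n},0^{\gamma_{n+1}}),
\end{align*}
where the exponents indicate repetition.
\end{defn}

\begin{thm}[{\cite[Theorem 1.7]{G}}]\label{thm:mstc}
If \eqref{eq:conditions} holds, then
\begin{align}\label{eq:mstc}
\Phi_{\alpha,\beta}(x;q)=\sum_{w\in S_\gamma}x^{\mstc_\beta(w)}q^{\inv(w)}.
\end{align}
\end{thm}

\subsection{The finite binomial formula}
For the third formula put $\lambda_i=\gamma_{i+1}+\cdots+\gamma_{n+1}-\beta_i$.

\begin{thm}[{\cite[Theorem 1.8]{G}}]\label{thm:binom}
If \eqref{eq:conditions} holds, then, with $\kappa_{n+1}=0$,
\begin{align}\label{eq:binom}
\Phi_{\alpha,\beta}(x;q)=\sum_{\kappa_1,\ldots,\kappa_n\geq0}x^{\kappa_1}\prod_{i=1}^n
q^{(\kappa_i-\kappa_{i+1})(\beta_i+\kappa_i)}
\qbinom{\alpha_i+\kappa_{i+1}}{\beta_i+\kappa_i}
\qbinom{\lambda_i-\kappa_{i+1}}{\lambda_i-\kappa_i}.
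\end{align}
\end{thm}

\subsection{Remark on earlier proofs and related work}
In \cite{G}, Theorem \ref{thm:Mac} comes from a double count of an infinite set of barred words, in which bars and zeros both carry weights and a growing set of zeros serves as a second kind of bar. Theorem \ref{thm:binom} is obtained there by inverting a triangular matrix and applying the $q$-Pfaff--Saalsch\"utz sum. Theorem \ref{thm:mstc} then takes a further induction, based on two lemmas about pairs of shuffles.

We prove Theorem \ref{thm:Mac} directly on $S_\delta$. Multiplying the identity by $1+q+\cdots+q^{\delta_n-1}$ amounts to distinguishing one copy of the letter $n$. When this copy is inserted, the other copies of $n$, the first $\beta_n$ zeros and the $\beta$-descents all have the same effect. Thus the multiplicities and the parameters $\beta$ need no separate treatment, and what remains is Carlitz's insertion argument for permutations \cite{Carlitz}. The closest version of that argument known to us is due to Li and Zheng \cite[Lemma 2.2]{LZ}. It concerns $\maj$--$\inv$ statistics of words with distinct letters, and the corresponding series identity is proved in \cite{LZ} by barred permutations. Recurrences for descent statistics of multiset permutations go back to \cite{DR,Rawlings}, and the two-term step \eqref{eq:one letter} is familiar from the theory of $q$-hit numbers \cite{GR}.

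Theorems \ref{thm:mstc} and \ref{thm:binom} turn out to be two readings of a single formula \eqref{eq:master}. We obtain it from Lemma \ref{lem:box}, a form of the $q$-Pfaff--Saalsch\"utz sum indexed by partitions, which follows in a few lines from the $q$-Pascal rule. (Proving this sum by a recurrence is Pfaff's idea; for a bijective proof see \cite{Zeilberger}.) The summand of \eqref{eq:binom} already occurs, in other notation, in Haglund's formula for the $q$-hit numbers of a Ferrers board \cite[Section 5]{Haglund}. The Durfee rectangle condition \eqref{eq:Durfee} appears in the insertion bijections of Huang, Wen and Yan \cite{HWY}. The recursion \eqref{eq:st} for $\st$ is, up to reversal of words, the one defining Han's statistic $\mathrm{eul}$, see \cite{Han}.

\subsection{Notation and outline}
For integers $g\geq0$ and $k$ put
\begin{align*}
[k]=\frac{1-q^k}{1-q},\qquad h_g(k)=\qbinom{k+g}{g},
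\end{align*}
so that $h_g(k)=0$ for $k<0$. For $L\geq0$ let $C(g,L)$ be the set of integer sequences $0\leq c_1\leq\cdots\leq c_g\leq L$, and let $|c|=c_1+\cdots+c_g$. The only facts we take for granted are the elementary properties of $q$-binomial coefficients \cite[Chapter 3]{Andrews}
\begin{align}\label{eq:standard}
\sum_{k\geq0}h_g(k)x^k=\frac1{(x;q)_{g+1}},\qquad\qquad \sum_{c\in C(g,L)}q^{|c|}=h_g(L),
\end{align}
and, for $g\geq1$ and $k\in\mathbb Z$,
\begin{gather}
[g]\,h_g(k)=[k+g]\,h_{g-1}(k),\qquad [g]\,h_g(k-1)=[k]\,h_{g-1}(k),\label{eq:ratio}\\
h_g(k)=h_{g-1}(k)+q^gh_g(k-1).\label{eq:Pascal}
\end{gather}
Let $P_{\alpha,\beta}(k)=h_{\alpha_0}(k)\prod_{i=1}^nh_{\alpha_i-\beta_i}(k+\beta_i)$ be the coefficient of $x^k$ in the sum in \eqref{eq:Phi}. By the first formula in \eqref{eq:standard}, for any non-negative integer statistics $s$ and $e$ on a finite set,
\begin{align}\label{eq:coefficients}
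\Phi_{\alpha,\beta}(x;q)=\sum_wx^{s(w)}q^{e(w)}
\quad\Longleftrightarrow\quad
P_{\alpha,\beta}(k)=\sum_wq^{e(w)}h_N(k-s(w))\ \text{ for all }k\geq0.
\end{align}

Section \ref{sec:Mac} contains the proof of Theorem \ref{thm:Mac}. Section \ref{sec:binom}, which is independent of it, contains the proofs of Theorems \ref{thm:binom} and \ref{thm:mstc} and ends with a weakening of their hypothesis.

\section{The generalised MacMahon identity}\label{sec:Mac}
We need one identity. For $0\leq B\leq L$ and $K\in\mathbb Z$,
\begin{align}\label{eq:one letter}
[B+1]\,h_{L+1}(K)+q^{B+1}[L-B]\,h_{L+1}(K-1)=[K+B+1]\,h_L(K).
\end{align}
By \eqref{eq:ratio} this reduces to $[B+1][K+L+1]+q^{B+1}[L-B][K]=[K+B+1][L+1]$, which is seen by writing $[K+L+1]=[K]+q^K[L+1]$.

\begin{proof}[Proof of Theorem \ref{thm:Mac}]
Put $e=\maj_\beta+\inv_\beta$. We prove the coefficient form \eqref{eq:coefficients} of \eqref{eq:Mac} by induction on $n+N$. For $n=0$ both sides equal $h_{\alpha_0}(k)$. If $\delta_n=0$, removing the pair $(\alpha_n,\beta_n)$ changes neither side. So let $\delta_n\geq1$, put $L=N-1$, and obtain $\alpha',\delta'$ from $\alpha,\delta$ by lowering the last entry by one.

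Fix $v\in S_{\delta'}$ and let $s=\des_\beta(v)$. If $i$ is a $\beta$-descent we say that the letter $v_{i+1}$ \emph{ends} it. \emph{Mark} the following letters of $v$:
\begin{enumerate}
\item[(a)] the $\delta_n-1$ letters $n$;
\item[(b)] the first $\beta_n$ zeros, which exist because $\alpha_0\geq\beta_n$;
\item[(c)] the $s$ letters which end a $\beta$-descent.
\end{enumerate}
Since $\beta_n=\min(\beta)$, the letters of type (b) are exactly those with $\widehat v_i<\beta_n$. Hence a letter of type (a) or (b) can never end a $\beta$-descent, whereas every other letter does so when $n$ is placed directly before it. In particular the three types are disjoint, and the number of marked letters is $B=\alpha_n-1+s\leq L$.

Insert $n$ into $v$ so that it occupies position $p\in\{1,\ldots,L+1\}$. Call the result $w$, and let $j$ be the number of letters $n$ to the right of the new one. The map $(v,p)\mapsto(w,j)$ is a bijection onto $S_\delta\times\{0,\ldots,\delta_n-1\}$.

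Let $r_p$ be the number of marked letters among $v_p,\ldots,v_L$. Each of them contributes $1$ to $e(w)+j-e(v)$: a letter of type (a) is counted by $j$, one of type (b) forms a $\beta$-inversion with the new letter, and one of type (c) ends a $\beta$-descent which has moved one step to the right. The only other change is an additional $\beta$-descent at $p$ when $v_p$ is unmarked. Thus
\begin{align}\label{eq:increments}
\bigl(\des_\beta(w),\ e(w)+j-e(v)\bigr)=
\begin{cases}
(s,\ r_p)&\text{if $v_p$ is marked or $p=L+1$,}\\
(s+1,\ r_p+p)&\text{if $v_p$ is unmarked.}
\end{cases}
\end{align}
In the first case $r_p$ takes each of the values $0,\ldots,B$ once. In the second case $r_p+p$ is $B$ plus the number of unmarked letters among $v_1,\ldots,v_p$, so it takes each of the values $B+1,\ldots,L$ once. Therefore the sum of $q^{e(w)+j}h_N(k-\des_\beta(w))$ over $p$ is $q^{e(v)}$ times the left hand side of \eqref{eq:one letter} with $K=k-s$. Now $K+B+1=k+\alpha_n$ does not depend on $v$, and summing over $v$ gives
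\begin{align*}
[\delta_n]\sum_{w\in S_\delta}q^{e(w)}h_N(k-\des_\beta(w))
=[k+\alpha_n]\sum_{v\in S_{\delta'}}q^{e(v)}h_L(k-\des_\beta(v)).
\end{align*}
By induction the right hand side is $[k+\alpha_n]P_{\alpha',\beta}(k)$, and by \eqref{eq:ratio} this equals $[\delta_n]P_{\alpha,\beta}(k)$.
\end{proof}

\begin{ex}
Let $\beta=(2,1)$ and $v=1\,\underline0\,\underline2\,\underline0\,1$. The underlined letters are marked, with types (b), (a) and (c). Inserting $2$ at $p=1,\ldots,6$ gives $e(w)+j-e(v)=4,3,2,1,5,0$, with an additional $\beta$-descent for $p=1$ and $p=5$. The positions $p=3$ and $p=4$ give the same word and are told apart by $j$.
\end{ex}

\section{The binomial formula and the $(\mstc_\beta,\inv)$-formula}\label{sec:binom}

\subsection{A sum over partitions}
Let $c\in C(g,L)$ and $B\geq0$. Read $c$ from right to left, keeping a \emph{threshold} which starts at $B$ and rises by one whenever the current entry exceeds it. Let $d_B(c)$ be the number of rises. As $c$ is weakly increasing, $d_B(c)=d$ if and only if
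\begin{align}\label{eq:Durfee}
c_1\leq\cdots\leq c_{g-d}\leq B+d\leq c_{g-d+1}\leq\cdots\leq c_g,
\end{align}
that is, the partition $c$ has a Durfee rectangle of size $d\times(B+d)$. The case $g=1$ of the next lemma is \eqref{eq:one letter}.

\begin{lem}\label{lem:box}
For $g\geq0$, $0\leq B\leq L$ and $k\in\mathbb Z$,
\begin{align}\label{eq:box}
h_L(k)\,h_g(k+B)=\sum_{c\in C(g,L)}q^{|c|}\,h_{L+g}(k-d_B(c)).
\end{align}
\end{lem}

\begin{proof}
Both sides vanish for $k<0$, and the case $g=0$ is trivial. If $B=L$ then $d_B(c)=0$ for all $c$, and for $k\geq 0$ both sides equal $(q;q)_{k+L+g}/((q;q)_k(q;q)_L(q;q)_g)$ by \eqref{eq:standard}.

Let $g\geq1$ and $B<L$, and use induction on $g+L$. The operator $u(k)\mapsto u(k)-q^{L+g}u(k-1)$ is injective on sequences which vanish for $k<0$. By \eqref{eq:Pascal}, used twice on the left and once on the right, it turns \eqref{eq:box} into
\begin{align*}
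h_{L-1}(k)\,h_g(k+B)+q^Lh_L(k-1)\,h_{g-1}(k+B)=\sum_{c\in C(g,L)}q^{|c|}\,h_{L+g-1}(k-d_B(c)).
\end{align*}
The terms with $c_g<L$ add up to the first product on the left, by the lemma for $(g,L-1,B)$. If $c_g=L$ then $d_B(c)=1+d_{B+1}(c_1,\ldots,c_{g-1})$, so the remaining terms add up to the second product, by the lemma for $(g-1,L,B+1)$ at $k-1$.
\end{proof}

Put $L_i=\gamma_{i+1}+\cdots+\gamma_{n+1}$, so that $L_n=\alpha_0$ and $L_0=N$. Let $\mathcal C$ be the set of tuples $\mathbf c=(c^{(1)},\ldots,c^{(n)})$ with $c^{(i)}\in C(\gamma_i,L_i)$, and let $|\mathbf c|=\sum_i|c^{(i)}|$. Define $\kappa_i=\kappa_i(\mathbf c)$ by
\begin{align}\label{eq:kappa}
\kappa_{n+1}=0,\qquad \kappa_i=\kappa_{i+1}+d_{\beta_i+\kappa_{i+1}}(c^{(i)}),\quad i=n,\ldots,1.
\end{align}
Since $\kappa_{i+1}\leq\gamma_{i+1}+\cdots+\gamma_n$ and $\beta_i\leq\alpha_0=\gamma_{n+1}$, we always have
\begin{align}\label{eq:bound}
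\beta_i+\kappa_{i+1}\leq L_i.
\end{align}
So Lemma \ref{lem:box} applies with $B=\beta_i+\kappa_{i+1}$ and with $k-\kappa_{i+1}$ in place of $k$:
\begin{align*}
h_{L_i}(k-\kappa_{i+1})\,h_{\gamma_i}(k+\beta_i)=\sum_{c^{(i)}\in C(\gamma_i,L_i)}q^{|c^{(i)}|}\,h_{L_{i-1}}(k-\kappa_i).
\end{align*}
Starting from $h_{\alpha_0}(k)$, we multiply in the other factors of $P_{\alpha,\beta}(k)$ by this rule, in the order $i=n,\ldots,1$. The result is $P_{\alpha,\beta}(k)=\sum_{\mathbf c}q^{|\mathbf c|}h_N(k-\kappa_1)$, which by \eqref{eq:coefficients} means
\begin{align}\label{eq:master}
\Phi_{\alpha,\beta}(x;q)=\sum_{\mathbf c\in\mathcal C}x^{\kappa_1(\mathbf c)}q^{|\mathbf c|}.
\end{align}

\subsection{Proof of Theorem \ref{thm:binom}}
By \eqref{eq:Durfee}, a sequence $c\in C(g,L)$ with $d_B(c)=d$ consists of $g-d$ entries between $0$ and $B+d$ followed by $d$ entries between $B+d$ and $L$. For $0\leq B\leq L$ we get from \eqref{eq:standard}
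\begin{align}\label{eq:fibre}
\sum_{c\in C(g,L):\ d_B(c)=d}q^{|c|}=q^{d(B+d)}\qbinom{B+g}{B+d}\qbinom{L-B}{L-B-d},
\end{align}
both sides being zero unless $0\leq d\leq\min(g,L-B)$.

Collect the terms of \eqref{eq:master} with given $\kappa_1,\ldots,\kappa_n$. Then \eqref{eq:kappa} is a separate condition on each $c^{(i)}$. The sum over $c^{(i)}$ is \eqref{eq:fibre} with $g=\gamma_i$, $L=\lambda_i+\beta_i$, $B=\beta_i+\kappa_{i+1}$ and $d=\kappa_i-\kappa_{i+1}$, which is the $i$-th factor in \eqref{eq:binom}. A sequence $\kappa$ violating \eqref{eq:bound} does not occur in \eqref{eq:master}, and it contributes nothing to \eqref{eq:binom} because $\lambda_i-\kappa_{i+1}<0$ for some $i$. \qed

\subsection{Proof of Theorem \ref{thm:mstc}}
For $w\in S_\gamma$ the permutation $\std(w)^{-1}$ lists the positions of the letters $1$ in increasing order, then those of the letters $2$, and so on. Its Lehmer code therefore records, for each letter of $w$, the number of larger letters to its left:
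\begin{align*}
\code(\std(w)^{-1})=(c^{(1)},\ldots,c^{(n)},0^{\gamma_{n+1}}),\qquad c^{(i)}\in C(\gamma_i,L_i).
\end{align*}
The block $c^{(i)}$ specifies how the letters $i$ are interleaved with the $L_i$ larger letters. Hence $w\mapsto\mathbf c$ is a bijection from $S_\gamma$ to $\mathcal C$, and $\inv(w)=|\mathbf c|$.

For an integer $z$ and an integer word $t$ we have
\begin{align}\label{eq:st}
\st(z,t)=\begin{cases}\st(t)+1&\text{if }z>\st(t),\\ \st(t)&\text{otherwise.}\end{cases}
\end{align}
Indeed, a staircase in $(z,t)$ longer than $\st(t)$ must consist of $z$ followed by a longest staircase in $t$, and such a word is a staircase exactly when $z>\st(t)$.

Use \eqref{eq:st} to compute $\st(\code(\std(w)^{-1})-\beta^\gamma)$ from right to left. After the final zeros the value is $0=\kappa_{n+1}$. Within the $i$-th block, $\beta_i$ plus the current value obeys the rule for the threshold, so by \eqref{eq:kappa} this block takes the value from $\kappa_{i+1}$ to $\kappa_i$. Thus $\mstc_\beta(w)=\kappa_1(\mathbf c)$, and \eqref{eq:master} is \eqref{eq:mstc}. \qed

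\begin{rmk}
Theorems \ref{thm:mstc} and \ref{thm:binom} remain true if the condition $\beta_i\leq\alpha_0$ in \eqref{eq:conditions} is weakened to
\begin{align}\label{eq:weaker}
\beta_i\leq M_i:=\max(\alpha_0,\alpha_{i+1},\ldots,\alpha_n),\qquad i=1,\ldots,n.
\end{align}
That condition was used only for \eqref{eq:bound}, so it is enough to show that $L_i-\kappa_{i+1}\geq M_i$. For $i=n$ this is an equality. If it holds for $i$, then so does \eqref{eq:bound}, and $d=\kappa_i-\kappa_{i+1}$ is at most $\min(\gamma_i,L_i-\beta_i-\kappa_{i+1})$. Therefore
\begin{align*}
L_{i-1}-\kappa_i=L_i-\kappa_{i+1}+\gamma_i-d\geq\max(L_i-\kappa_{i+1},\alpha_i)\geq M_{i-1}.
\end{align*}
Parameters in the range $0\leq\beta_i\leq\min(\alpha_{i-1},\alpha_i)$ considered in \cite{GW} satisfy \eqref{eq:weaker} once the pairs $(\alpha_i,\beta_i)$, $i=1,\ldots,n$, are listed in reverse order. So the two formulas give the positivity of $\Phi_{\alpha,\beta}$ on the whole of that range.
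\end{rmk}

\end{document}
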